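\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda_{\alpha}}

\title{A short proof of the Keevash--Lenz--Mubayi criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash, Lenz and Mubayi showed that, under two continuity assumptions, minimum degree stability
for a hypergraph Tur\'an problem implies an exact result for the $\alpha$-spectral radius
$\la$, for every $\alpha>1$. We give a short self-contained proof of their theorem, including the
case of equality. It needs no deletion process and no induction. We choose one induced subgraph $J$
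that maximises $\la(J)/|V(J)|^{\gamma}$, where $\gamma$ is slightly less than $k-k/\alpha$ and
$k$ is the uniformity, and the theorem reduces to a single chain of inequalities.
\end{abstract}

\section{Introduction}

Fix a family $\cF$ of $k$-uniform hypergraphs, or \emph{$k$-graphs} for short. A $k$-graph is
\emph{$\cF$-free} if it contains no copy of a member of $\cF$. We write $\ex(n,\cF)$ for the largest
size of an $\cF$-free $k$-graph with $n$ vertices, and
$\pi(\cF)=\lim_{n\to\infty}\ex(n,\cF)/\binom{n}{k}$ for the \emph{Tur\'an density}. In a spectral
Tur\'an problem one maximises an eigenvalue instead of the number of edges. The main theorem of
Keevash, Lenz and Mubayi \cite{KLM}, which is Theorem~\ref{thm:klm} below, reduces many such problems
to the case of large minimum degree. It is applied in \cite{KLM} to colour-critical graphs and the
Fano plane, and by Hou, Liu and Zhao \cite{HLZ} to many further hypergraphs.

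The proof in \cite{KLM} removes vertices of small weight one at a time. To show that this process
stops early enough, it follows the spectral radius through two stages, one with additive estimates
and one with multiplicative estimates. Zheng, Li and Fan \cite{ZLF} later showed that the two
continuity assumptions can be replaced by one growth condition. Another approach to results of this
kind starts from work of Nikiforov \cite{N}, who used the convergence of the normalised extremal
spectral radius to find infinitely many $n$ for which the extremal eigenvector has no small entry. This
was developed by Zheng, Li and Su \cite{ZLS}, and by Zheng, Jin, Chen and Zhang \cite{ZJCZ}, who solve a
problem for graphs by taking such an $n$ as the base of an induction.

Our purpose is to prove the theorem with one extremal choice in place of the deletion process, or of
the limit argument and the induction. We use none of the results just mentioned.

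\subsection{Definitions}

Throughout, $k\ge2$, $\alpha>1$ and
\[ \beta=k-k/\alpha . \]
We identify isomorphic hypergraphs. The following parameter was introduced in \cite{KLM}, extending
the case $\alpha=2$ due to Friedman and Wigderson \cite{FW}.

\begin{definition}
For a $k$-graph $H$ and $x\in\mathbb{R}^{V(H)}$, put
$\tau_H(x)=k!\sum_{e\in E(H)}\prod_{v\in e}x_v$. The \emph{$\alpha$-spectral radius} of $H$ is
\[ \la(H)=\max_{\|x\|_\alpha=1}\tau_H(x). \]
The maximum is attained by some non-negative vector, and we call any such vector \emph{optimal}.
For a family $\cG$ we put $\la(\cG)=\sup_{G\in\cG}\la(G)$.
\end{definition}

Let $\delta_1(H)$ be the minimum vertex degree of $H$, and let $\ex_1(n,\cF)$ be its maximum over
all $\cF$-free $k$-graphs with $n$ vertices.

\begin{definition}
A family $\cG_n$ of $\cF$-free $k$-graphs with $n$ vertices is \emph{$\epsilon$-universal} if each
$\cF$-free $k$-graph $H$ with $n$ vertices and $\delta_1(H)>(1-\epsilon)\ex_1(n,\cF)$ is a subgraph
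of a member of $\cG_n$.
\end{definition}

These are the $(\cF,n,1,1-\epsilon)$-universal families of \cite{KLM}. It is implicit there that the
members of $\cG_n$ have $n$ vertices. We use this only for the case of equality in
Theorems~\ref{thm:klm} and~\ref{thm:mono}, where it cannot be omitted, as one sees by adding an
isolated vertex to each member.

\begin{definition}
A $k$-graph $J$ is \emph{$\gamma$-maximal} if every induced subgraph $J'$ with at least one vertex
satisfies
\[ \frac{\la(J')}{|V(J')|^{\gamma}}\le\frac{\la(J)}{|V(J)|^{\gamma}} . \]
\end{definition}

With the number of edges in place of $\la$, this is a familiar way of finding subgraphs of large
minimum degree. We have adapted the terminology of Tomon \cite{T}.

\subsection{Results}

Here is the theorem that we reprove.

\begin{thm}[Keevash, Lenz and Mubayi \cite{KLM}] \label{thm:klm}
Given $N\ge k\ge2$, $\alpha>1$, $\epsilon>0$ and a family $\cF$ of $k$-graphs with $\pi(\cF)>0$,
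one can choose $\delta>0$ and $n_0>N$ with the following property. Assume that for each $n\ge N$
the family $\cG_n$ is $\epsilon$-universal and
\begin{align}
 \left|\ex(n,\cF)-\ex(n-1,\cF)-\pi(\cF)\binom{n}{k-1}\right| &<\delta n^{k-1}, \label{eq:smooth}\\
 \left|\la(\cG_n)-k!\,\ex(n,\cF)\,n^{-k/\alpha}\right| &\le\delta n^{\beta-1}. \label{eq:good}
\end{align}
Then every $\cF$-free $k$-graph $H$ with $n\ge n_0$ vertices satisfies $\la(H)\le\la(\cG_n)$,
and equality implies $H\in\cG_n$.
\end{thm}

The only role of \eqref{eq:smooth} and \eqref{eq:good} is to make $\la(\cG_n)/n^\gamma$ increasing
for a suitable $\gamma<\beta$. We therefore prove the following statement, which is a multiplicative
variant of the growth criterion of Zheng, Li and Fan \cite[Theorem 3.1]{ZLF}.

\begin{thm} \label{thm:mono}
Let $0<\epsilon<1$, let $\cF$ be a family of $k$-graphs with $\pi(\cF)>0$, and put
$\gamma=\big(1-\frac{\epsilon\pi(\cF)}{2k}\big)\beta$. There is $C=C(k,\alpha,\epsilon,\cF)\ge1$ with
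the following property. If $N\ge k$, the families $\cG_n$ are $\epsilon$-universal for $n\ge N$, and
$\la(\cG_n)/n^{\gamma}$ is strictly increasing for $n\ge N$, then the conclusion of
Theorem~\ref{thm:klm} holds for all $n\ge CN$.
\end{thm}

The proof rests on one lemma, in which no forbidden family appears.

\begin{lemma} \label{lem:maximal}
Let $0<\eta<1$ and $\gamma=(1-\eta)\beta$. Let $J$ be a $\gamma$-maximal $k$-graph with $m$ vertices
and at least one edge, and put $\theta=\eta+k^2/(\beta m)$. Then
\begin{enumerate}[(i)]
\item every optimal vector $w$ of $J$ has $w_v^{\alpha}\ge(1-\theta)/m$ for all $v\in V(J)$;
\item $(k-1)!\,\delta_1(J)\ge\big(\la(J)m^{-\beta}-k\theta\big)m^{k-1}$.
\end{enumerate}
\end{lemma}

Two ideas in the proof of the lemma come from \cite{KLM}, and also appear in \cite{N,ZLS,ZJCZ}. One is
to restrict an optimal vector to the complement of a light vertex. The other is that the degrees must
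be large if no vertex is light. In \cite{KLM,ZLF,ZLS,ZJCZ} the second fact is proved by contradiction,
by applying H\"older's inequality to a link. Here it follows from a one-line count.

\section{Universal Families}

We record two standard facts in the first subsection, prove Lemma~\ref{lem:maximal} in the second,
and deduce both theorems in the third.

\subsection{Preliminaries}

Let $H$ be a $k$-graph with $n$ vertices and an optimal vector $w$, and write
$\rho(H)=\la(H)n^{-\beta}$. By the power mean inequality, $\sum_v w_v\le n^{1-1/\alpha}$. Testing the
constant vector, and using $\tau_H(w)\le(\sum_v w_v)^k$, we get
\begin{equation} \label{eq:trivial}
 k!\,e(H)\,n^{-k}\le\rho(H)\le1 .
\end{equation}

For a vertex $v$, let $L(v)$ be the set of ordered $(k-1)$-tuples that form an edge with $v$. Thus
$|L(v)|$ is $(k-1)!$ times the degree of $v$. For a vector $x$ and a tuple $S=(v_1,\dots,v_{k-1})$,
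write $x(S)=x_{v_1}\cdots x_{v_{k-1}}$. The function $x\mapsto\la(H)\|x\|_\alpha^k-\tau_H(x)$ is
non-negative on $\mathbb{R}^{V(H)}$ and vanishes at $w$. It is differentiable there, as $\alpha>1$, so
its partial derivatives at $w$ are zero. This gives the eigenvalue equation
\begin{equation} \label{eq:eigen}
 \sum_{S\in L(v)}w(S)=\la(H)\,w_v^{\alpha-1}\qquad\text{for all }v\in V(H).
\end{equation}

\subsection{Proof of Lemma \ref{lem:maximal}}

\begin{proof}[Proof of (i)]
Write $\lambda=\la(J)>0$. Let $u$ be a vertex of least weight, and put $p=w_u^\alpha\le1/m$. By
\eqref{eq:eigen}, the edges through $u$ contribute $kp\lambda$ to $\tau_J(w)=\lambda$. Restricting
$w$ to $J-u$, and then using $\gamma$-maximality, we obtain
\[ (1-kp)\lambda\le\la(J-u)(1-p)^{k/\alpha}\le\lambda(1-1/m)^{\gamma}(1-p)^{k/\alpha}
   \le\lambda e^{-z}, \]
where $z=\gamma/m+kp/\alpha\le k/m$. Since $e^{-z}\le1-z+z^2$, we have $kp\ge z-k^2/m^2$. In other
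words $\beta p\ge\gamma/m-k^2/m^2=\beta(1-\theta)/m$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $x=m^{1/\alpha}w$ and $a=\min_v x_v$. Then $\sum_v x_v\le m$, and $1-\theta\le a^\alpha\le1$
by (i). Fix a vertex $v$. By \eqref{eq:eigen} we have
$\sum_{S\in L(v)}x(S)=\rho(J)x_v^{\alpha-1}m^{k-1}$. As $x(S)\ge a^{k-1}$ for every tuple $S$,
\[ \rho(J)a^{\alpha-1}m^{k-1}-|L(v)|
   \le\sum_{S\in L(v)}\big(x(S)-a^{k-1}\big)
   \le\sum_{S\in V(J)^{k-1}}\big(x(S)-a^{k-1}\big)
   \le(1-a^{k-1})m^{k-1}. \]
Both $a$ and $a^{\alpha-1}$ are at least $a^\alpha\ge1-\theta$, and $\rho(J)\le1$. Hence
$\rho(J)a^{\alpha-1}\ge\rho(J)-\theta$ and $1-a^{k-1}\le(k-1)\theta$, which gives
$|L(v)|\ge(\rho(J)-k\theta)m^{k-1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:klm} and \ref{thm:mono}}

From now on we write $\pi=\pi(\cF)$ and $\mu_n=\la(\cG_n)$.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Put $\eta=\epsilon\pi/(2k)$, so that $\gamma=(1-\eta)\beta$. In this proof the $o(1)$ terms, and the
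meaning of `large $n$', depend only on $k$, $\alpha$, $\epsilon$ and $\cF$.

Let $H$ be any $k$-graph that maximises $\la$ among $\cF$-free $k$-graphs with $n$ vertices. Then
$\rho(H)\ge\pi-o(1)$ by \eqref{eq:trivial}. Choose an induced subgraph $J$ of $H$ that maximises
$\la(J)/|V(J)|^\gamma$, and let $m=|V(J)|$. Then $J$ is $\gamma$-maximal, and comparing it with $H$
gives
\begin{equation} \label{eq:large}
 1\ge\rho(J)\ge(n/m)^{\eta\beta}\rho(H).
\end{equation}
So $\rho(J)\ge\pi-o(1)$, and for large $n$ we have $m\ge cn$, where $c=(\pi/2)^{1/(\eta\beta)}$.
Thus Lemma~\ref{lem:maximal} applies with $\theta=\eta+o(1)<1$. It shows that $J$ has a strictly
positive optimal vector $w$, and that
\[ \delta_1(J)\ge\big((1-\epsilon/2)\pi-o(1)\big)\frac{m^{k-1}}{(k-1)!}
   >(1-\epsilon)\frac{k\,\ex(m,\cF)}{m}\ge(1-\epsilon)\ex_1(m,\cF) \]
for large $n$. Choose $C$ so that every $n\ge CN$ is large and satisfies $cn\ge N$. Then $m\ge N$, so
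by universality $J\subseteq G$ for some $G\in\cG_m$. Therefore
\begin{equation} \label{eq:chain}
 \frac{\la(H)}{n^\gamma}\le\frac{\la(J)}{m^\gamma}\le\frac{\la(G)}{m^\gamma}
 \le\frac{\mu_m}{m^\gamma}\le\frac{\mu_n}{n^\gamma},
\end{equation}
which proves the required bound.

Any $\cF$-free $k$-graph with $n$ vertices that attains the bound is a maximiser, so we may take it as
$H$. Then equality holds throughout \eqref{eq:chain}. Strict monotonicity forces $m=n$, so $H=J$ is a
spanning subgraph of $G$ with $\la(H)=\la(G)$. As $w$ is strictly positive, an edge of $G$ outside $H$
would give $\la(G)\ge\tau_G(w)>\tau_H(w)=\la(H)$. Hence $H=G\in\cG_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klm}]
Decreasing $\epsilon$ preserves universality, so assume $\epsilon<1$, and take $\gamma<\beta$ and $C$
from Theorem~\ref{thm:mono}. Let $0<\delta<1$ and $n>N'=\max\{N,n_1\}$, where
$n_1=n_1(k,\alpha,\delta,\cF)\ge1/\delta$ is sufficiently large. The implied constants below depend
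only on $k$, $\alpha$ and $\pi$. Since $\ex(n,\cF)=(\pi+o(1))n^k/k!$, the assumptions
\eqref{eq:smooth} and \eqref{eq:good} give
\[ \frac{\ex(n,\cF)}{\ex(n-1,\cF)}=1+\frac{k+O(\delta)}{n}
 \quad\text{and}\quad
 \mu_j=\Big(1+\frac{O(\delta)}{n}\Big)k!\,\ex(j,\cF)\,j^{-k/\alpha}\quad\text{for }j=n-1,n. \]
It follows that
\[ \frac{\mu_n/n^{\gamma}}{\mu_{n-1}/(n-1)^{\gamma}}
 =\Big(1+\frac{k+O(\delta)}{n}\Big)\Big(1-\frac1n\Big)^{k/\alpha+\gamma}
 =1+\frac{\beta-\gamma+O(\delta)}{n}. \]
Fix $\delta=\delta(k,\alpha,\epsilon,\pi)$ small enough that the last numerator is positive. Then
$\mu_n/n^\gamma$ is strictly increasing for $n\ge N'$, and by Theorem~\ref{thm:mono} any $n_0>CN'$
will do.
\end{proof}

\section{Applications}

To verify \eqref{eq:good} one needs a precise estimate for $\mu_n$. The monotonicity in
Theorem~\ref{thm:mono} can often be seen without one. To \emph{duplicate} a vertex $v$ is to add a new
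vertex $v'$, together with the edge $(e\setminus\{v\})\cup\{v'\}$ for each edge $e$ containing $v$. For
the class of $k$-graphs colourable by a fixed pattern, the next result is due to Zheng, Li and Su
\cite{ZLS}. Copying a vertex was used earlier in this setting by Cooper, Desai and Sahay \cite{CDS}.

\begin{cor} \label{cor:dup}
Let $\pi(\cF)>0$ and $0<\epsilon<1$. Let $\cG$ be a class of $\cF$-free $k$-graphs, not all edgeless,
that is closed under duplicating vertices. Suppose that for large $n$ its $n$-vertex members form an
$\epsilon$-universal family $\cG_n$. Then for large $n$, every $k$-graph that maximises $\la$ among
$\cF$-free $k$-graphs with $n$ vertices belongs to $\cG$.
\end{cor}

\begin{proof}
Duplication shows that $\mu_n>0$ for large $n$. Take $G\in\cG_n$ with $\la(G)=\mu_n$, an optimal
vector $w$, and a vertex $v$ with $w_v\ge n^{-1/\alpha}$. Duplicate $v$, and give the new vertex weight
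$n^{-1/\alpha}$. By \eqref{eq:eigen}, the new edges contribute
$kn^{-1/\alpha}\mu_nw_v^{\alpha-1}\ge k\mu_n/n$ to $\tau$. The new vector has $\alpha$-norm
$(1+1/n)^{1/\alpha}$. So with $\gamma$ as in Theorem~\ref{thm:mono},
\[ \frac{\mu_{n+1}/(n+1)^\gamma}{\mu_n/n^\gamma}
   \ge\Big(1+\frac kn\Big)\Big(1+\frac1n\Big)^{-k/\alpha-\gamma}
   =1+\frac{\beta-\gamma}{n}+O(n^{-2}). \]
This exceeds $1$ for large $n$, so Theorem~\ref{thm:mono} applies. A maximiser has
$\alpha$-spectral radius at least $\mu_n$, and hence lies in $\cG_n$.
\end{proof}

This covers both applications of Theorem~\ref{thm:klm} in \cite{KLM}. If $F$ is a colour-critical graph
with $\chi(F)=r+1\ge3$, then the $r$-partite graphs are $\epsilon$-universal for some $\epsilon>0$ and
all large $n$, by Erd\H{o}s and Simonovits \cite{ES}. For the Fano plane the same is true of the
$2$-colourable $3$-graphs, by F\"uredi and Simonovits \cite{FS}. Both classes are closed under
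duplication, so they contain the spectral extremal examples for large $n$. As in \cite{KLM}, one
finishes with the theorem of Kang, Nikiforov and Yuan \cite{KNY} that in each class the balanced
complete member is the unique maximiser of $\la$. The estimates in \cite{KLM} for the
$\alpha$-spectral radii of these two constructions are not needed.

\section{Concluding remarks}

For fixed $k$, $\alpha$, $\epsilon$ and $\cF$, our proof of Theorem~\ref{thm:klm} gives $n_0=O(N)$. The
value chosen in \cite{KLM} is exponential in a power of $N$. The assumption $\alpha>1$ is essential to
the argument, since it makes $\beta$ positive, and we divide by $\beta$ in Lemma~\ref{lem:maximal}.

The lemma also gives a quick proof of Nikiforov's theorem \cite{N} that $\cF$-free $k$-graphs with $n$
vertices satisfy $\rho(H)\le\pi(\cF)+o(1)$. Suppose that $\rho(H)\ge\pi(\cF)+\epsilon$ for arbitrarily
large $\cF$-free $H$, where $0<\epsilon<1$. Take $\eta=\epsilon/(2k)$ and choose $J$ as in the proof of
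Theorem~\ref{thm:mono}. By \eqref{eq:large}, the order of $J$ tends to infinity and
$\rho(J)\ge\pi(\cF)+\epsilon$. By Lemma~\ref{lem:maximal}(ii), the edge density of $J$ is then at least
$\pi(\cF)+\epsilon/2-o(1)$, which is impossible.

Finally, we do not know whether the monotonicity assumption in Theorem~\ref{thm:mono} can be dropped
altogether when $\cF$ is finite.

\end{document}
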